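# A sharp many-body energy localization transition in a periodically driven spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isolated system that is shaken periodically is expected to heat up. D'Alessio and Polkovnikov proposed that an interacting system can instead have a critical period, with bounded energy absorption below it and infinite temperature above it. We prove that such a transition exists. The system is a spin-1/2 chain with random, hierarchical, exponentially decaying interactions, driven by a waveform that does not depend on the period $T$. For every $T\le T_c$ the energy density stays close to its ground-state value, at all times and for all system sizes. For $T>T_c$, up to a quarter turn of the spins per pulse, the densities of all local observables reach their infinite-temperature values in the thermodynamic limit. The excess energy and the diagonal entropy jump at $T_c$, and the heating time diverges there.

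## 1. Introduction

Work done on an isolated body normally ends up as heat. A strictly periodic drive can be an exception, because successive cycles interfere. The standard example is the quantum kicked rotor [2]. D'Alessio and Polkovnikov [1] proposed a many-body version of this effect. They argued that a driven spin chain, prepared in the ground state of a field Hamiltonian, absorbs a limited energy per spin if $T<T_c$ and reaches infinite temperature if $T>T_c$. Their evidence came from the Magnus expansion and from simulations, and they left the existence of a true transition unproved.

Later work indicates that generic clean chains heat at every period [3–5]. Fast driving provably postpones the heating for an exponentially or almost exponentially long time [6,7], but these bounds say nothing about infinite time. For disordered chains, a transition as a function of frequency has been predicted from numerics and perturbative arguments [8–11].

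The rigorous infinite-time results closest to ours cover one side of this transition, or undriven systems. Localization survives fast driving for noninteracting particles [12], and kicked Ising chains are ergodic at special couplings [13]. Static many-body localization is treated in [14–16]. Static transitions have been studied in ultrametric random matrices [17] and in models whose configuration space is a tree [18]. We know of no proof that one fixed drive of an interacting lattice system has both phases, let alone a single critical period between them.

Here we give such a proof. Our chain is built for the purpose. It is not the uniform chain of [1], and we do not claim that it is ergodic. It does belong to the class of exponentially local drives considered in [7], and we use the order parameters of [1].

Several ingredients are borrowed. Nested blocks with random couplings come from the ultrametric ensemble and its many-body relatives [17,19]. The comparison of decay rates with level spacings is that of avalanche theory [20]. Rank-one perturbations of random spectra, and their iteration over scales, are analyzed in [21,22]. We also use spectral averaging [23] and estimates of Wegner type [24]. The new step is to control the flow of one overlap exponent on both sides of its threshold, including its dependence on the period.

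## 2. A single driven block

This paragraph and the next are heuristic, and no proof relies on them. Take $r$ spins in their ground state and add a term $\lambda|v\rangle\langle v|$, with $\lambda=e^{-\kappa r}$. Let $v$ be a superposition of a product state and a random vector. If the ground state has squared overlap $q$ with $v$, its golden-rule width is of order $\lambda^2q$. It decays only if this width exceeds the quasi-energy spacing $2^{-r}$. Our drive rotates the spins by an angle $\tau\propto T$, which gives $q\approx[(1+\sin\tau)/2]^r$. The condition for decay is then $\ln(1+\sin\tau)>2\kappa$.

One block shows only a crossover, so we nest blocks of growing size. After a decay, the occupied eigenvectors have $q\approx 2^{-r}\lambda^{-2}$, which is exactly the threshold value. If $\kappa$ is slightly smaller at the next scale, the decay repeats there, and then at all larger scales.

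### 2.1 Rank-one kicks

Let $U_0$ have eigenvectors $b$ and distinct eigenvalues $e^{-i\theta_b}$. Let $v$ be a unit vector with $q_b=|\langle b|v\rangle|^2>0$ for all $b$. Put $U'=e^{-i\varphi|v\rangle\langle v|}U_0$, with $0<\varphi<2\pi$. The equation $U'\alpha=e^{-i\theta}\alpha$ reads

$$(e^{i(\theta-\theta_b)}-1)\langle b|\alpha\rangle=(e^{i\varphi}-1)\langle b|v\rangle\langle v|\alpha\rangle .$$

Writing $q'=|\langle v|\alpha\rangle|^2$, we obtain

$$\cot\frac\varphi2=\sum_bq_b\cot\frac{\theta-\theta_b}2,\qquad |\langle b|\alpha\rangle|^2=\frac{q'q_b\sin^2(\varphi/2)}{\sin^2((\theta-\theta_b)/2)},\qquad \frac{d\theta}{d\varphi}=q'. \tag{1}$$

The eigenphases of $U'$ and $U_0$ strictly interlace. Every $\theta\notin\{\theta_b\}$ is an eigenphase for exactly one value $\varphi(\theta)$.

## 3. Energy localization transition in a hierarchical spin chain

Let $P_x=|1\rangle\langle1|$ act on site $x=1,2,\dots$, and set

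$$H_0=\sum_xP_x,\qquad F=\tfrac12\sum_x\sigma^y_x .$$

The initial state is the ground state $\psi=|00\cdots\rangle$ of $H_0$. One period consists of four steps of duration $\tau=T/4$, with Hamiltonians $H_0$, $F$, $V(t)$ and $-F$, in this order. We take $0<\tau\le\pi/2$. Without the interaction $V$, no energy is absorbed at any period.

Choose lengths $1=r_0<r_1<\cdots$, each dividing the next, and put $D_j=2^{r_j}$. A *block of level $j$* is an interval $(kr_j,(k+1)r_j]$. Its *children* are the blocks of level $j-1$ inside it. A block $B$ of level $j$ carries the following independent random variables:

- a Hermitian matrix $\xi_B$ with density proportional to $(\epsilon_j^2-\operatorname{Tr}\xi^2)_+^4$, where $0<\epsilon_j\le1/20$;
- a complex Gaussian vector $g_B$ with independent components of variance $1/D_j$;
- a number $s_B\in[1,2]$ with density $\rho(s)=2\sin^2\pi s$.

With $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, define

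$$v_B=|+\rangle^{\otimes r_1}\ \ (j=1),\qquad w_B=\frac{v_B+g_B}{\|v_B+g_B\|}\ \ (j\ge1),\qquad v_B=\bigotimes_{C\text{ child of }B}w_C\ \ (j\ge2).$$

The couplings are $\lambda_B=s_Be^{-\kappa_jr_j}$ for $j\ge2$, and zero for $j=0,1$. The third step contains two slots of length $2^{-j-2}\tau$ for each $j=0,1,\dots$, in increasing order of $j$. In the first slot $V=2^{j+2}\sum_B\lambda_B|v_B\rangle\langle v_B|$, and in the second $V=2^{j+2}\sum_B\xi_B$. Both sums run over the blocks of level $j$. Changing $T$ only rescales time in this waveform.

We measure locality by the norm of [7],

$$\|V\|_\kappa=\sup_x\sum_{B\ni x}e^{\kappa|B|}\sup_t\|V_B(t)\|,$$

where $V_B$ is the term on $B$. A chain of $N$ sites keeps the blocks contained in $[1,N]$. We write $\langle\cdot\rangle_m$ for the quantum expectation after $m$ periods and $\mathbb E$ for the disorder average. For a local observable $O$, let $O_N$ be $1/N$ times the sum of its translates in $[1,N]$.

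**Theorem.** *Let $0<\kappa<\frac12\ln2$, $\tau_*=\arcsin(e^{2\kappa}-1)$ and $\varepsilon>0$. The numbers $r_j,\kappa_j,\epsilon_j$ can be chosen, independently of $\tau$, so that $\|V\|_\kappa\le\varepsilon$ and there is a nonrandom $\tau_c\in(0,\pi/2)$, with $|\tau_c-\tau_*|\le\varepsilon$, that has the following properties.*

*(a) If $0<\tau\le\tau_c$, then for every site $x$,*

$$\mathbb E\,\sup_{N\ge x}\ \sup_{m\ge0}\ \langle P_x\rangle_m\le\varepsilon .$$

*(b) If $\tau_c<\tau\le\pi/2$, let $O$ be any traceless local observable and put $W(N,M)=\mathbb E\,M^{-1}\sum_{m<M}\langle O_N^2\rangle_m$. Then*

$$\lim_{N\to\infty}\lim_{M\to\infty}W(N,M)=0,\qquad \lim_{j\to\infty}\limsup_{N\to\infty}W(N,M_j)=0,$$

*where $M_j\to\infty$ is a sequence independent of $\tau$ and $O$.*

The first order of limits in (b) is the one used in [1]. The second describes the infinite chain.

### 3.1 The overlap exponent

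Fix $\tau$ and absorb the pulses $\pm F$ into the interaction. The laws of $\xi_B$ and $g_B$ are unitarily invariant. Hence, in distribution, the only effect is to replace $|+\rangle$ by $\chi=e^{i\tau\sigma^y/2}|+\rangle$, for which $|\langle0|\chi\rangle|^2=(1+\sin\tau)/2$. We use this representation from now on. The Floquet operators of the blocks are

$$U_x=e^{-i\tau\xi_x}e^{-i\tau P_x},\qquad U_B=e^{-i\tau\xi_B}\,e^{-i\tau\lambda_B|v_B\rangle\langle v_B|}\bigotimes_CU_C . \tag{2}$$

Their spectra are almost surely simple. For an eigenvector $\alpha$ of $U_B$, put $p_\alpha=|\langle\alpha|\psi\rangle|^2$. The diagonal ensemble is $\bar\rho_B=\sum_\alpha p_\alpha|\alpha\rangle\langle\alpha|$. For $B$ of level $j\ge1$, define

$$\Lambda_j(\tau)=\frac1{r_j}\,\mathbb E\sum_\alpha p_\alpha\ln\big(D_j|\langle\alpha|w_B\rangle|^2\big).$$

We also need to measure how much $B$ disturbs its children. Let $\mathbf e$ be an orthonormal basis for $B$, and let $\Phi$ be a unit vector of $B$ together with any auxiliary system. Set

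$$\Delta_{\mathbf e}(\Phi)^2=\sum_{e\in\mathbf e}\big(\|\langle e|\Phi\rangle\|-|\langle e|\psi\rangle|\big)^2 .$$

If $\mathbf e$ is the eigenbasis of $U_B$ and $\mathbf e_0$ is the product of the children's eigenbases, define

$$d_B=\sup\{\Delta_{\mathbf e_0}(\Phi):\Delta_{\mathbf e}(\Phi)=0\}.$$

Fix $0<\tau_-<\tau_+<\pi/2$. The next two statements are proved in the appendices.

**Proposition 1 (first level).** *Let $\eta,\gamma>0$ and $\sigma=\frac1{10}\cos\tau_+$. Take $r_1$ large, then $\epsilon_0$ small, then $\epsilon_1$ small. Then $|\Lambda_1-\ln(1+\sin\tau)|\le\eta$ and $\mathbb E\,d_B\le\gamma$ for all $\tau$. On $[\tau_-,\tau_+]$, $\Lambda_1$ is continuous and its difference quotients are at least $2\sigma$.*

**Proposition 2 (one step).** *Fix $\gamma>0$, $\kappa_{j+1}\ge\kappa$, and all parameters up to level $j\ge1$, with $r_j\ge2/\kappa$. Take $n=r_{j+1}/r_j$ large and then $\epsilon_{j+1}$ small. For $B$ of level $j+1$ and all $\tau$:*

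*(i) $\min(\Lambda_j,2\kappa_{j+1})-2/r_j\le\Lambda_{j+1}\le\max(\Lambda_j,0)+2/r_j$.*

*(ii) If $\Lambda_j\le2\kappa_{j+1}-3/r_j$, then $\mathbb E\,d_B\le\gamma$.*

*(iii) If $\tau\ge\tau_-$ and $\Lambda_j\ge2\kappa_{j+1}+9/r_j$, then $\mathbb E\operatorname{Tr}\bar\rho_B\Pi\le\gamma$ for every nonrandom projector $\Pi$ of rank at most $D_{j+1}e^{-10n}$.*

*(iv) On the set of $\tau\in[\tau_-,\tau_+]$ where $\kappa\le\Lambda_j\le2\kappa_{j+1}-3/r_j$, the function $\Lambda_{j+1}-\Lambda_j$ is Lipschitz with constant $\gamma$.*

### 3.2 The critical period

Choose $\tau_-<\tau_*<\tau_+$ within $\varepsilon$ of $\tau_*$, and $\eta>0$, such that

$$\tfrac32\kappa\le\ln(1+\sin\tau_-)\le2\kappa-3\eta,\qquad \ln(1+\sin\tau_+)\ge2\kappa+3\eta .$$

Put $\eta_j=2^{-j}\eta$ and $\kappa_j=\kappa+4\eta_j$. Apply Proposition 1 with $\gamma=\varepsilon/4$. Then apply Proposition 2 repeatedly, with $\gamma_j=2^{-j}\min(\sigma,\varepsilon/4)$.

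At each stage we may enlarge $r_j$ and then shrink $\epsilon_j$. We use this freedom to ensure $r_j\ge10/\eta_{j+1}$ and $\|V\|_\kappa\le\varepsilon$.

After constructing level $j$, choose $M_j\ge j$ so that the block state averaged over $M_j$ periods is within $2^{-j}$ of $\bar\rho_B$ in mean trace norm, for all $\tau\ge\tau_-$. This is possible because Lemma 1 below bounds the probability of small quasi-energy gaps uniformly. We require the later levels to satisfy

$$\sum_{i>j}(2e^{-\kappa r_i}+\epsilon_i)\le2^{-j}/M_j. \tag{3}$$

Call $\tau$ *cold* if $\Lambda_j(\tau)\le2\kappa+6\eta_{j+1}$ for all $j\ge1$. For cold $\tau$, part (ii) applies at every step, since $2\kappa_{j+1}=2\kappa+8\eta_{j+1}$.

If instead $\Lambda_j>2\kappa+6\eta_{j+1}$ for some $j$, part (i) gives

$$\Lambda_{j+1}\ge2\kappa+10\eta_{j+2}\ge2\kappa_{j+2}+9/r_{j+1}.$$

By induction, the exponent condition of (iii) then holds at all later steps.

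It remains to show that the cold set is an interval. We have $\sum_j2/r_j\le\eta/10$. By (i) and Proposition 1, every $\tau\le\tau_-$ is cold, no $\tau\ge\tau_+$ is cold, and $\Lambda_j\ge\kappa$ for $\tau\ge\tau_-$.

Let $I_j\subset[\tau_-,\tau_+]$ be the set where the first $j$ conditions for coldness hold. By (iv), on $I_j$ the function $\Lambda_{j+1}$ is continuous, with difference quotients at least $2\sigma-\sum_i\gamma_i\ge\sigma$. Induction gives $I_j=[\tau_-,\tau_j]$ with $\tau_j$ nonincreasing. The cold set is therefore $(0,\tau_c]$, where $\tau_c=\lim\tau_j$.

### 3.3 Excess energy at short periods

Rescaling the components of $\Phi$ shows that $\Delta_{\mathbf e_0}(\Phi)\le\Delta_{\mathbf e}(\Phi)+d_B$ for every $\Phi$. Passing from $\mathbf e_0$ to the eigenbasis of one child can only decrease $\Delta$, by the triangle inequality in $\ell^2$.

A finite chain is a union of maximal blocks, which evolve independently. In each of them the evolving state has $\Delta_{\mathbf e}=0$ at all times. We descend from the maximal block containing $x$ to the site $x$.

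The eigenvectors of $U_x$ lie within $C\epsilon_0$ of $|0\rangle$ and $|1\rangle$, with $C$ absolute. Indeed, the perturbation in (2) is at most $\tau\epsilon_0$ and the gap is at least $2\tau/\pi$. Hence, for all $N$ and $m$,

$$\langle P_x\rangle_m\le\langle P_x\rangle_m^{1/2}\le C'\epsilon_0+\sum_{j\ge1}d_{B_j(x)},$$

where $B_j(x)$ is the block of level $j$ containing $x$. For cold $\tau$ the sum has mean at most $\varepsilon/2$. Taking $C'\epsilon_0\le\varepsilon/2$ proves (a).

### 3.4 Heating at long periods

Let $\tau>\tau_c$, and let $O$ be traceless, act on $l$ consecutive sites and have norm at most one. For a block $B$ of size $r$, define $O_B$ like $O_N$. Split the translates into $l$ families with disjoint supports. Convexity of $\operatorname{Tr}\exp$ and Hoeffding's lemma give $2^{-r}\operatorname{Tr}e^{sO_B}\le e^{s^2l/2r}$. The spectral projector for $|O_B|>t$ therefore has rank at most $2^{r+1}e^{-t^2r/2l}$.

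For $B$ of level $j+1$, take $t^2=22l/r_j$. Part (iii) gives, for all large $j$,

$$\mathbb E\operatorname{Tr}\bar\rho_BO_B^2\le22l/r_j+\gamma_j\longrightarrow0. \tag{4}$$

Consider disjoint blocks of level at least $j$ that cover all but fewer than $r_j$ sites of $[1,N]$. Operator convexity of the square gives

$$O_N^2\le2\sum_B\frac{|B|}NO_B^2+2\Big(\frac l{r_j}+\frac{r_j}N\Big)^2 .$$

For the first limit in (b), use the maximal blocks, whose time averages are the states $\bar\rho_B$, and apply (4).

For the second limit, use the blocks of level exactly $j$. By (2) and (3), the higher levels change $\langle O_B^2\rangle_m$ by at most $\pi2^{-j}$ for $m<M_j$. The choice of $M_j$ and (4) complete the proof of the theorem. ∎

### 3.5 Diagonal entropy and heating time

Let $p(k)$ be the time-averaged probability that $H_0=k$. The normalized excess energy and diagonal entropy of [1] are

$$Q=\frac2N\sum_kk\,p(k),\qquad S_1=-\frac1{N\ln2}\sum_kp(k)\ln\frac{p(k)}{\binom Nk}.$$

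Stirling's formula gives $S_1=\sum_kp(k)h_2(k/N)+O(\ln N/N)$, where $h_2$ is the binary entropy.

Take $\varepsilon<1/2$. For $\tau\le\tau_c$, part (a) gives $\mathbb E\,Q\le2\varepsilon$ and $\limsup_N\mathbb E\,S_1\le h_2(\varepsilon)$. For $\tau>\tau_c$, part (b) with $O=P_x-\frac12$ shows that $Q\to1$ and $S_1\to1$ in mean. For small $\varepsilon$, both order parameters thus jump almost across their whole range.

At fixed $m$, (3) shows that $\mathbb E\langle P_x\rangle_m$ is continuous in $\tau$, uniformly in $N$ and $x$. Since (a) holds at $\tau_c$ itself, the number of periods needed for it to exceed $2\varepsilon$ diverges as $\tau\downarrow\tau_c$. A divergent time scale was suggested numerically in [1].

## 4. Conclusions

We have proved that an interacting spin chain with a fixed driving waveform can have a sharp energy localization transition in the thermodynamic limit. The critical period is $T_c=4\tau_c$, and it can be placed arbitrarily close to $4\arcsin(e^{2\kappa}-1)$. The interaction responsible for the transition can be arbitrarily weak. Below $T_c$, the finite prethermal lifetime guaranteed by general bounds is replaced by an infinite one.

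The result has limits. It needs disorder, multi-spin terms and widely separated scales. When the infinite-volume limit is taken first, heating is proved along a sequence of averaging times. We make no claim about convergence of the Magnus expansion. The theorem does not decide the behavior of the uniform chain of [1], for which the evidence favors eventual heating [3–5].

## Appendix A: Estimates on quasi-energies

Throughout the appendices $B$ has level $j+1$ and $n$ children, with $j\ge1$ unless stated otherwise. We write

$$r=nr_j,\quad D=2^r,\quad \lambda=e^{-\kappa_{j+1}r},\quad \delta=\lambda^{1/2},\quad \varphi=\tau\lambda_B\in[\tau\lambda,2\tau\lambda].$$

Section 2.1 is used with $U_0=\bigotimes U_C$ and $v=v_B$. The eigenvectors of each child are labelled in uniformly random order. Distances between phases are taken on the circle.

Under $\mathbb P$ we draw the disorder, and then a product eigenvector $a$ with probability $p_a=|\langle a|\psi\rangle|^2$. Put $\theta^*=\theta_a+\varphi q_a$.

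Constants $C,c>0$ may depend on $\kappa$, $\tau_\pm$ and the levels up to $j$, but not on $n$ or $\tau$. A quantity is *negligible* if it is at most $Ce^{-cn}$. An event is negligible if its probability is.

**Gaussian overlaps.** Let $z$ be a standard complex Gaussian, and let $L(y)=\mathbb E\ln|\sqrt y+z|^2=\mathbb E\ln\max(y,|z|^2)$. Then

$$|L(y)-\ln_+y|\le1,\qquad yL'(y)=1-e^{-y},\qquad 0\le L(y)-\ln y\le e^{-y}\ \ (y\ge1).$$

For a block $C$ of level $j$ and a unit vector $e$, averaging over $g_C$ gives

$$\mathbb E\ln(D_j|\langle e|w_C\rangle|^2)=L(D_j|\langle e|v_C\rangle|^2)-c_j,\qquad \mathbb E\,(D_j|\langle e|w_C\rangle|^2)^{-1/4}\le2. \tag{5}$$

Here $c_j=\mathbb E\ln\|v_C+g_C\|^2\in[0,\ln2]$ does not depend on $v_C$. The inequality follows from Cauchy–Schwarz, $\mathbb E\|v_C+g_C\|\le\sqrt2$ and $\mathbb E|\sqrt y+z|^{-1}\le\sqrt\pi$.

Note that $U_C$ is independent of $g_C$. Thus $\ln(Dq_a)$ is a sum of $n$ i.i.d. variables with mean $r_j\Lambda_j$ and uniformly bounded exponential moments. By Bernstein's inequality, outside a negligible event,

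$$|\ln(Dq_a)-r\Lambda_j|\le n. \tag{6}$$

**Lemma 1.** *Let $u=e^{-i\tau\xi}u'$, with $u'$ a fixed unitary and $\xi$ distributed as at level $j\ge0$. Let $\mathbf e$ be the randomly ordered eigenprojectors of $u$, and $\theta_1,\theta_2,\dots$ its eigenphases. For every measurable $f\ge0$,*

$$\mathbb E f(\mathbf e,\theta_1-\theta_2)\le\frac C\tau\,\sup_{\mathbf e}\int f(\mathbf e,x)\,dx .$$

*Proof.* Put $d=D_j$ and $R=\tau\epsilon_j$. The law of $u$ is supported in the ball $\|u-u'\|\le R$. Its density with respect to Haar measure is at most $CR^{-d^2}$.

By Weyl's formula, Haar measure is a multiple of $\mathcal V(\theta)\,d\theta\,d\mathbf e$, where $\mathcal V=\prod_{i<k}|e^{i\theta_i}-e^{i\theta_k}|^2$. Fix $\mathbf e$ and all phases except $\theta_1$. If some value of $\theta_1$ puts $u$ in the ball, all such values lie in the arc $J$ of length $2\pi R$ centered at it. For $\theta_1\in J$, $u$ lies in the ball of radius $5R$.

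As a function of $\theta_1$, $\mathcal V$ is a nonnegative trigonometric polynomial of degree $d-1$. Hence $\sup_J\mathcal V\le CR^{-1}\int_J\mathcal V$. To see this, substitute the tangent of the half-angle, rescale, and use equivalence of norms on polynomials of fixed degree.

Integrating over the remaining variables bounds $\mathbb Ef$ by $CR^{-d^2-1}\sup\int f$ times the Haar measure of the larger ball. That measure is at most $CR^{d^2}$. ∎

**Lemma 2.** *Let $t$ be $0$ or $\varphi q_a$. Let $f_b\ge0$ depend only on the children's eigenprojectors and on $v$, with $\sum_bf_b\le W$ for a constant $W$. For $K>0$,*

$$\mathbb P\Big(\sum_{b\ne a}\frac{f_b}{|\theta_a+t-\theta_b|}>\frac{KW}\tau\Big)\le\frac{Cn^2}K+\frac{Cn}D .$$

*Proof.* Group the pairs $(a,b)$ by the first child $C$ in which they differ and by their labels there. Condition on everything except $\xi_C$. The quantities $p_a,f_b,t$ do not involve eigenphases, so Lemma 1 gives

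$$\mathbb E\sum_ap_a\sum_{b\ne a}f_b\,\mathbf 1\{|\theta_a+t-\theta_b|\le y\}\le CnWy/\tau .$$

With $f_b=1$, this shows that some denominator is below $\tau/D^2$ with probability at most $Cn/D$. Denominators above $\tau$ contribute at most $W/\tau$. The rest fall into at most $Cn$ dyadic ranges, each contributing at most $CnW/\tau$ in mean. Markov's inequality finishes the proof. ∎

**Lemma 3.** *Let $\tau\ge\tau_-$. Outside a negligible event there is $b\ne a$ with $|\theta^*-\theta_b|\le e^n/D$ and $q_b\ge e^{-5n}/D$.*

*Proof.* Put $y=e^n/D$. Let $\nu$ be the uniform probability measure on the eigenphases $\theta_{b'}$ of the product of children $2,\dots,n$. Let $h=(\pi/y)\mathbf 1_{[-y,y]}$, so that $|\hat h(k)|\le1$ and $\sum_k|\hat h(k)|^2=\pi/y$. By Parseval's identity, the fraction of the circle farther than $y$ from all $\theta_{b'}$ is at most

$$\sum_{k\ne0}|\hat h(k)|^2|\hat\nu(k)|^2 .$$

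Let $\mu$ be the law of $\theta_1-\theta_2$ for one child. Independence gives

$$\mathbb E|\hat\nu(k)|^2=\big[D_j^{-1}+(1-D_j^{-1})\hat\mu(k)\big]^{n-1}.$$

By Lemma 1, $\mu$ has density at most $C$. Therefore $\hat\mu(k)\le1-c$ for $k\ne0$. By Parseval again, $\hat\mu(k)>1/D_j$ for at most $C$ values of $k$. The mean uncovered fraction is thus at most $Ce^{-cn}+(\pi/y)(2/D_j)^{n-1}$, which is negligible.

For a fixed point of the circle, the nearest $b'$ is independent of the vectors $g_C$ of these children. By (5),

$$\prod_{C\ge2}D_j|\langle b_C|w_C\rangle|^2\ge e^{-4n}$$

except with probability $(2/e)^n$. Let $\mathcal G$ be the set of points that have no $\theta_{b'}$ within $y$ satisfying this bound. Then $\mathbb E|\mathcal G|$ is negligible.

Let $b_1$ be the label that follows $a_1$ cyclically. Lemma 1, applied to the first child, gives

$$\mathbb P(\theta^*-\theta_{b_1}\in\mathcal G)\le C\,\mathbb E|\mathcal G|.$$

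Finally, (5) shows that $D_j|\langle e|w_1\rangle|^2\ge e^{-n}$ for all eigenvectors $e$ of the first child, outside a negligible event. Take $b=(b_1,b')$. ∎

## Appendix B: One step of the flow

In this appendix we omit $\xi_B$, so that $U_B=U'$. It is restored in Appendix C. Extend $\mathbb P$ by drawing an eigenvector $\alpha$ of $U'$ with probability $|\langle a|\alpha\rangle|^2$. Call its eigenphase $\theta$.

**Lemma 4.** *Jointly with $a$ and the children's variables, $\theta$ and $\theta^*$ have laws at negligible total variation distance. Outside a negligible event, $\theta-\theta_a=\varphi q_a(1+O(\delta))$.*

*Proof.* Fix $a$ and the children's variables. Let $\tilde\rho(u)=\rho(u/\tau\lambda)/\tau\lambda$ be the density of $\varphi$. Change variables from $\varphi$ to $\theta$ on each eigenvalue branch. By (1), $\theta$ has density

$$\tilde\rho(\varphi(\theta))\,\frac{q_a\sin^2(\varphi(\theta)/2)}{\sin^2((\theta-\theta_a)/2)} .$$

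Write $\theta=\theta_a+uq_a$ and $G(\theta)=\sum_{b\ne a}q_b\cot((\theta-\theta_b)/2)$. Call $u\in[\tau\lambda,2\tau\lambda]$ good if $u|G(\theta)|\le\delta$.

For good $u$, (1) gives $\varphi(\theta)=u(1+O(\delta))$. Since $\rho$ is Lipschitz, the density of $u$ there is $\tilde\rho(u)+O(\delta/\tau\lambda)$. For $\theta^*$, the variable $u$ equals $\varphi$ and has density $\tilde\rho$.

Both laws have total mass one. Their distance is therefore at most $C\delta$ plus the probability that $u=\varphi$ is not good. The mean of this probability is negligible, by Lemma 2 with $f_b=q_b$ and $K=1/(4\delta)$. ∎

The initial state is a coherent superposition of the vectors $a$, so we must control interference between them. Call $a$ *isolated* if

$$\varphi\sum_{b\ne a}\frac{q_b}{|\theta_a-\theta_b|}\le\delta .$$

By Lemma 2 this fails only on a negligible event. Put $J_a=[\theta_a,\theta_a+2\varphi q_a]$.

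**Lemma 5.** *For isolated $a$, let $Y_a$ be a spectral projector of $U'$ for a subset of $J_a$. Put $Y_a=0$ otherwise. For $\delta\le1/8$ the $Y_a$ are mutually orthogonal, and for any auxiliary vectors with $\|x_a\|^2=p_a$,*

$$\Big\|\sum_a(a-Y_aa)\otimes x_a\Big\|\le\zeta:=2\Big[\sum_ap_a(1-\|Y_aa\|^2)+10\delta\Big]^{1/2}. \tag{7}$$

*Proof.* Distinct isolated $a,a'$ satisfy $|\theta_a-\theta_{a'}|\ge8\varphi\max(q_a,q_{a'})$. So the windows are disjoint, and $J_a$ is at distance at least $\frac34|\theta_a-\theta_{a'}|$ from $\theta_{a'}$. Comparing two components of each eigenvector in (1) gives

$$|\langle a'|Y_a|a\rangle|\le\frac{5\varphi\sqrt{q_aq_{a'}}}{|\theta_a-\theta_{a'}|}.$$

Expand the squared norm of the sum over isolated $a$. The diagonal terms are $p_a(1-\|Y_aa\|^2)$. Since $2\sqrt{p_ap_{a'}q_aq_{a'}}\le p_aq_{a'}+p_{a'}q_a$, the other terms total at most $10\delta$. The sum over the remaining $a$ has squared norm $\sum p_a$, taken over those $a$. The triangle inequality gives (7). ∎

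Take the full windows and $x_a=\langle a|\psi\rangle$. Then $\mathbb E\zeta$ is negligible, by Lemma 4. The vector $\sum_ax_aY_aa$ is within $\zeta$ of $\psi$. Its weight on $\alpha$ is at most $\tilde p_\alpha=\sum_ap_a|\langle a|\alpha\rangle|^2$. Hence

$$\sum_\alpha|p_\alpha-\tilde p_\alpha|\le4\zeta. \tag{8}$$

We may therefore compute with $\mathbb P$ in place of the true weights $p_\alpha$.

Now define

$$A=\frac{q_a}{\sin^2((\theta-\theta_a)/2)},\qquad S=\sum_{b\ne a}\frac{q_b}{\sin^2((\theta-\theta_b)/2)} .$$

By (1), $|\langle a|\alpha\rangle|^2=A/(A+S)$ and $1/q'=(A+S)\sin^2(\varphi/2)$.

Lemma 4 transfers Lemmas 2 and 3 from $\theta^*$ to $\theta$. Use Lemma 2 with $f_b=\sqrt{q_b}$ and $W=\sqrt D$. Use it again with $f_b=\sqrt{q_b}\|\Pi b\|$ and $W=\sqrt{\operatorname{Tr}\Pi}$. Outside a negligible event we obtain

$$A=\frac{4+O(\delta)}{\varphi^2q_a},\qquad S\le\frac{De^n}{\tau^2},\qquad \sum_{b\ne a}\frac{\sqrt{q_b}\,\|\Pi b\|}{|\sin((\theta-\theta_b)/2)|}\le\frac{e^n\sqrt{\operatorname{Tr}\Pi}}\tau. \tag{9}$$

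If $\tau\ge\tau_-$, Lemma 3 also gives $S\ge De^{-7n}$. The next three paragraphs work outside the negligible events in (6) and (9).

**Proof of (i).** We have $1/(2q_a)\le1/q'\le2/q_a+\lambda^2De^n$. With (6),

$$r\min(\Lambda_j,2\kappa_{j+1})-n-\ln3\le\ln(Dq')\le r\Lambda_j+n+\ln2 .$$

By (5), $r\Lambda_{j+1}=\mathbb E\sum_\alpha p_\alpha L(Dq'_\alpha)-c_{j+1}$. The variable $L(Dq')/r$ is bounded. Thus (8) gives (i), with error $1/r_j+O(1/n)$ in place of $2/r_j$.

**Proof of (ii).** Here $S/A\le C\lambda^2Dq_ae^n\le Ce^{-n}$. So, apart from a set of $a$ of negligible mean weight, $a$ is isolated and $J_a$ contains an eigenvector $\alpha(a)$ with $|\langle a|\alpha(a)\rangle|^2\ge1-Ce^{-n}$. Let $Y_a$ project on $\alpha(a)$ for these $a$, and vanish otherwise. Then $\mathbb E\zeta$ is again negligible.

Apply (7) to $\psi$. It shows that the vector of moduli $(\sqrt{p_\alpha})$ is within $\zeta$ of the vector whose entries are $\sqrt{p_a}\|Y_aa\|$ at $\alpha(a)$ and zero elsewhere. Any $\Phi$ with $\Delta_{\mathbf e}(\Phi)=0$ is consequently within $\zeta$ of some $\sum_aY_aa\otimes x_a$ with $\|x_a\|^2=p_a$. By (7) it is within $2\zeta$ of $\sum_aa\otimes x_a$. Hence $d_B\le2\zeta$.

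**Proof of (iii).** Now (6) and (9) give $A\le CDe^{-8n}$. Expanding $\alpha$ in the basis $b$ and using the triangle inequality,

$$\|\Pi\alpha\|\le\sqrt{A/S}+\frac{e^n\sqrt{\operatorname{Tr}\Pi}}{\tau\sqrt S}\le Ce^{-n/2}.$$

By (8), $\mathbb E\operatorname{Tr}\bar\rho_B\Pi$ is negligible.

## Appendix C: Dependence on the period

**Proof of (iv), without $\xi_B$.** Use the following independent variables for the blocks inside $B$:

- $U_x$ at level 0, and $\chi^{\otimes r_1}+g_C$ at level 1;
- $\tau\xi_C$ at levels $1,\dots,j$;
- $g_C$ and $\tau\lambda_C$ at levels $2,\dots,j$;
- $\varphi$.

In these variables $U_0$, $v$ and $U'$ have no explicit dependence on $\tau$. The square root of each density is Lipschitz in $\tau\in[\tau_-,\tau_+]$ as a map into $L^2$. This follows because the chosen densities are either Gaussian or have Lipschitz square roots with compact support, and $\tau$ only translates and dilates them. For the joint density $\mathcal F_\tau$, the Lipschitz constant of the square root is at most $Cn$.

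For any function $Z$ of these variables, Cauchy–Schwarz gives

$$|\mathbb E_\tau Z-\mathbb E_{\tau'}Z|\le\|\sqrt{\mathcal F_\tau}-\sqrt{\mathcal F_{\tau'}}\|_2\,\big[(\mathbb E_\tau Z^2)^{1/2}+(\mathbb E_{\tau'}Z^2)^{1/2}\big]. \tag{10}$$

Take

$$Z=\frac1r\Big[\sum_\alpha p_\alpha L(Dq'_\alpha)-\sum_ap_a\ln(Dq_a)\Big].$$

Then $\Lambda_{j+1}-\Lambda_j=\mathbb EZ-c_{j+1}/r$, and the last term is independent of $\tau$.

Under the hypothesis of (iv), outside a negligible event, $Dq_a\ge e^n$ and $S/A\le Ce^{-n}$. So $|q'/q_a-1|$ and $|L(Dq')-\ln(Dq_a)|$ are negligible there. By (5), $\ln(Dq_a)/r$ has bounded moments. Together with (8), this shows that $\mathbb E|Z|$ is negligible and $\mathbb EZ^4\le C$. Hölder's inequality makes $\mathbb EZ^2$ negligible. The Lipschitz constant in (10) is therefore at most $Cne^{-cn}$.

**Restoring $\xi_B$.** Now fix $n$. Let $\Gamma$ be the smallest gap of $U_0$. If an eigenphase of $U'$ is at distance $y\le\Gamma/2$ from some $\theta_b$, then (1) gives

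$$\tan(y/2)\ge\frac{\min_bq_b}{2/\varphi+4/\Gamma}.$$

Combine this with interlacing, Lemma 1 and (5). The probability that $U'$ has a gap below $\tau t$ then tends to zero with $t$, uniformly in $\tau$.

Since $\|U_B-U'\|\le\tau\epsilon_{j+1}$, the eigenbasis of $U_B$ converges to that of $U'$ in probability as $\epsilon_{j+1}\to0$, uniformly in $\tau$. A unitary change of basis within $t$ of the identity increases $d_B$ by at most $2t$. It changes $\bar\rho_B$ by $O(t)$ in trace norm.

The map $e\mapsto\ln|\langle e|v_B+g_B\rangle|^2$ is continuous into $L^2$ of the Gaussian measure, uniformly over unit vectors $e$ and $v_B$. So the change in the random variable defining $\Lambda_{j+1}$ tends to zero in $L^2$, uniformly in $\tau$. This preserves (i)–(iii).

Finally, adding $g_B$ and $\tau\xi_B$ to the list of variables leaves a finite Lipschitz constant in (10). That constant is independent of $\epsilon_{j+1}$, because the densities of $\tau\xi_B$ form a scale family. Applying (10) to the change caused by $\xi_B$ preserves (iv). This proves Proposition 2. ∎

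**Proof of Proposition 1.** First replace the eigenbasis of the level-1 block by the basis of $H_0$ configurations. By (5), the resulting exponent is

$$r_1^{-1}\big[L\big((1+\sin\tau)^{r_1}\big)-c_1\big].$$

It is within $1/r_1$ of $\ln(1+\sin\tau)$. On $[\tau_-,\tau_+]$ its derivative is at least $(1-e^{-1})\cos\tau/(1+\sin\tau)\ge3\sigma$.

Next use the true eigenvectors of the $U_x$. They differ from $|0\rangle,|1\rangle$ by $O(\epsilon_0)$ for all $\tau$, and their $\tau$-derivatives are $O(\epsilon_0)$ on $[\tau_-,\tau_+]$. Since $L$ is smooth, the exponent changes by $O(\epsilon_0)$ uniformly, and so does its derivative on that interval. At this stage $d_B=0$, because level 1 has no projector term.

Last, restore $\xi_B$ as above, with $\chi^{\otimes r_1}+g_B$ as a variable in (10). The required gap estimate for $\bigotimes U_x$ is Lemma 1 at level 0. ∎
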